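\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mL}{\mathcal L}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mK}{\mathcal K}
\newcommand{\mA}{\mathcal A}
\newcommand{\mO}{\mathcal O}
\newcommand{\mV}{\mathcal V}
\newcommand{\Av}{\mathbf M}
\newcommand{\up}{u_{\mathrm p}}
\newcommand{\vp}{v_{\mathrm p}}
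\newcommand{\ua}{u_{\mathrm a}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Long range scattering for continuous nonlinearities]
{Long range scattering for nonlinear Schr\"odinger equations with continuous critical homogeneous nonlinearity in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the final state problem for the Schr\"odinger equation with a nonlinearity $|u|^{1+2/d}g(\arg u)$. Masaki and Miyazaki solved it for $d\le2$ and small data, when the Fourier coefficients of $g$ satisfy $g_0=0$, $g_1\in\R$ and $\sum|n|^{1+\eta}|g_n|<\infty$. We replace the summability condition by mere continuity of $g$, remove the smallness of the data, and treat every dimension. For $d\le3$ the final data lie in a weighted Sobolev space and vanish at zero frequency. For $d\ge4$ they form an explicit dense subset of $L^2$. The two remaining conditions on $g$ are necessary. The main tool is a Lipschitz estimate, valid for non-Lipschitz nonlinearities, at a wave whose phase is not stationary.
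\end{abstract}
\maketitle

\section{Introduction}
We consider the equation
\begin{equation}\label{NLS}\tag{NLS}
 i\pa_tu+\Delta u=F(u),\qquad (t,x)\in\R^{1+d},\quad d\ge1,
\end{equation}
where $F:\C\to\C$ is continuous and satisfies
\begin{equation}\label{hom}
 F(su)=s^pF(u)\quad(s>0),\qquad p:=1+\frac2d .
\end{equation}
We ask for which $F$, $\mu\in\R$ and final data $u_+$ there is a solution that approaches
\begin{equation}\label{profile}
 \up(t,x)=(2it)^{-\frac d2}e^{i\frac{|x|^2}{4t}}\widehat{u_+}\Big(\frac x{2t}\Big)
 \exp\Big(-\frac{i\mu}2\Big|\widehat{u_+}\Big(\frac x{2t}\Big)\Big|^{\frac2d}\log t\Big)
\end{equation}
as $t\to\infty$.

For $F(u)=\mu|u|^{2/d}u$, $d\le3$ and small data, such solutions were found by Ozawa \cite{Oz} and Ginibre--Ozawa \cite{GO}. In weighted spaces, the smallness was removed by Kawamoto--Mizutani \cite{KMz} for $d=1$, $\mu>0$, and by Shen--Wu \cite{SW} for $d\le3$ and both signs. In higher dimensions, the Cauchy problem for this nonlinearity was studied under non-vanishing conditions in \cite{CN,HLN}. Polynomial terms without gauge invariance were included in \cite{MTT,ShT,HNST,HWN}.

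General nonlinearities \eqref{hom} were first treated by Masaki and Miyazaki \cite{MM}. For a $2\pi$-periodic function $h$, write
\[
 F_h(u)=|u|^ph(\arg u),\qquad h_n=\frac1{2\pi}\int_0^{2\pi}h(\theta)e^{-in\theta}d\theta .
\]
Then $F=F_g$ with $g(\theta)=F(e^{i\theta})$. The main theorem of \cite{MM} gives a solution, with $\mu=g_1$, when $d\le2$, $\|\widehat{u_+}\|_{L^\infty}$ is small, $\jb x^du_+\in L^2$, $u_+\in\dot H^{-\delta}$ for a suitable $\delta>d/2$, and
\begin{equation}\label{old}
 g_0=0,\qquad g_1\in\R,\qquad \sum_n|n|^{1+\eta}|g_n|<\infty\quad\text{for some }\eta>0 .
\end{equation}
Masaki, Miyazaki and Uriya \cite{MMU} extended this to $d=3$, and Kawamoto and Miyazaki \cite{KMi} lowered the regularity of the data.

These proofs estimate the harmonics one at a time, and they use the Lipschitz continuity of $g$ in a contraction argument. They do not apply to
\begin{equation}\label{example}
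 F(u)=|u|^{p-s}|\Re u|^{s}\operatorname{sgn}\Re u,\qquad 0<s<1,
\end{equation}
which is not locally Lipschitz. We show that no regularity beyond continuity is needed.

\begin{assumption}\label{A}
The function $g$ is continuous, $g_0=0$, and $g_1\in\R$.
\end{assumption}

\subsection{Main results}
Let $\jb\xi=(1+|\xi|^2)^{1/2}$ and $H^{k,s}=\{u:\jb\xi^k\widehat u\in H^s\}$. A \emph{solution} on $[T,\infty)$ is a function in $C([T,\infty);L^2)\cap L^{2p}_{\mathrm{loc}}([T,\infty);L^{2p})$ that satisfies \eqref{NLS} in the sense of distributions. In the two theorems, $\up$ is \eqref{profile} with $\mu=g_1$.

\begin{theorem}\label{T1}
Let $1\le d\le3$ and let Assumption \ref{A} hold. Let $\frac d2<\delta<1+\min(\frac d2,\frac2d)$ and $\frac d4<b<\frac\delta2$.
\begin{enumerate}
\item[(i)] Let $u_+\in H^{1,\delta}$ satisfy $\widehat{u_+}(\xi)=O(|\xi|^a)$ as $\xi\to0$ for some $a>d/4$. Then there are $T>0$ and a solution $u$ on $[T,\infty)$ such that
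\begin{equation}\label{rate}
 \|u-\up\|_{L^\infty(t,\infty;L^2)}+\|u-\up\|_{L^{2p}((t,\infty)\times\R^d)}=O(t^{-b}).
\end{equation}
\item[(ii)] If $g\in C^1$, the same holds for every $u_+\in H^{0,\delta}$ with $\widehat{u_+}(0)=0$. In this case $u$ is the only solution that satisfies \eqref{rate} with an exponent larger than $d/4$.
\end{enumerate}
\end{theorem}

For higher dimensions, let $\mathcal D$ be the set of $u_+$ such that $\widehat{u_+}$ is smooth outside the origin and
\begin{equation}\label{D}
 |\widehat{u_+}(\xi)|\sim\min(|\xi|^a,|\xi|^{-\nu}),\qquad
 |\pa^\alpha\widehat{u_+}(\xi)|\le C_\alpha|\xi|^{-|\alpha|}|\widehat{u_+}(\xi)|
\end{equation}
for all $\alpha$ and some $a>\frac d4$, $\nu\in(\frac d2,\frac d2+1)$. It contains the data $\widehat{u_+}=e^{f}|\xi|^a\jb\xi^{-a-\nu}$ with $f\in C_c^\infty(\R^d;\C)$, so it is dense in $L^2$.

\begin{theorem}\label{T2}
Let $d\ge4$ and let Assumption \ref{A} hold. For every $u_+\in\mathcal D$ there are $T>0$ and a solution $u$ on $[T,\infty)$ such that $\|u(t)-\up(t)\|_{L^2}=O(t^{-1+\eps})$ for all $\eps>0$.
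\end{theorem}

Neither theorem restricts the size of $u_+$. Together with a test function argument, they determine all continuous nonlinearities for which the behavior \eqref{profile} occurs for these data.

\begin{corollary}\label{C}
Let $F$ be continuous and satisfy \eqref{hom}, and let $\mu\in\R$.
\begin{enumerate}
\item[(i)] Let $d\le3$, let $u_+\ne0$ be a Schwartz function, and suppose that $F$ is not a multiple of $|u|^{2/d}u$. A solution satisfying \eqref{rate} for some $b>d/4$ exists if and only if $g_0=0$, $g_1=\mu$ and $\widehat{u_+}(0)=0$.
\item[(ii)] Let $d\ge4$ and $u_+\in\mathcal D$. A solution with $\|u(t)-\up(t)\|_{L^2}\to0$ exists if and only if $g_0=0$ and $g_1=\mu$.
\end{enumerate}
\end{corollary}

The new part of the corollary is the sufficiency. When $\sum|g_n|<\infty$, the necessity of $g_0=0$, and of $g_1=0$ for $\mu=0$, was shown in \cite{MM2}. We adapt that argument.

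\begin{remark}
Condition \eqref{old} implies $g\in C^1$, and the data in \cite{MM} satisfy $\widehat{u_+}(0)=0$. Hence Theorem \ref{T1}(ii) contains the main theorem of \cite{MM}. The proof also gives the $L^4_tL^\infty_x$ bound stated there for $d=1$. The factor $\frac12$ in the phase of \eqref{profile}, which the preprint version of \cite{MM} omits, comes from $|\up|^{2/d}=(2t)^{-1}|\widehat{u_+}|^{2/d}$.
\end{remark}

\begin{remark}
In every dimension, Assumption \ref{A} holds for \eqref{example}, for $|\Re u|^{2/d}\Re u$, and for $g(\theta)=\sum_{k\ge1}k^{-2}e^{i2^k\theta}$. The last function is not H\"older continuous of any order.
\end{remark}

\begin{remark}
We do not prove uniqueness in Theorem \ref{T1}(i) or in Theorem \ref{T2}. We also do not treat data whose Fourier transform has zeros outside the origin when $d\ge4$, or convergence slower than \eqref{rate} when $\widehat{u_+}(0)\ne0$.
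\end{remark}

Section \ref{S2} reduces the theorems to four statements. The two that handle the roughness of $g$ are proved in Section \ref{S3}. Section \ref{S4} treats the linearized equation, and Section \ref{S5} constructs approximate solutions. The theorems are proved in Section \ref{S6}, and Corollary \ref{C} in Appendix \ref{SA}.

\section{Outline of the proof}\label{S2}
Assumption \ref{A} is in force until the appendix. Put $\mL=i\pa_t+\Delta$, $U(t)=e^{it\Delta}$ and
\[
 \xi=\frac x{2t},\qquad\Theta=\frac{|x|^2}{4t},\qquad \mT v=(2t)^{-\frac d2}e^{i\Theta}v(t,\xi).
\]
Then $\mL\mT v=\mT(i\pa_t+\frac1{4t^2}\Delta)v$, and $\up=\mT\vp$ with
\[
 \vp=\phi\exp\big(-\tfrac i2g_1|\phi|^{2/d}\log t\big),\qquad\phi=i^{-d/2}\widehat{u_+}.
\]
In both theorems $\phi$ is uniformly H\"older continuous and vanishes at the origin and at infinity. We fix a smooth cutoff $\beta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $h\in C^1$, $F_h'$ denotes the real differential of $F_h$, and $|F_h'(u)|\lesssim\|h\|_{C^1}|u|^{p-1}$.

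The local frequency of $\up$ is measured by $\lambda=(|\xi|^2+1/t)^{1/2}$. Since $|\nabla\lambda|\lesssim\lambda^2$ and $|\pa_t\lambda|\lesssim\lambda^3$, the metric $\lambda^4dt^2+\lambda^2dx^2$ is slowly varying. By \cite[Section 1.4]{Ho}, for a small $r_0$ there are \emph{cells}
\[
 Q_j=\{\lambda_j^4|t-t_j|^2+\lambda_j^2|x-x_j|^2<r_0^2\}
\]
with bounded overlap, and a partition of unity $\sum\chi_j=1$ on $\{t>0\}$. Each $\chi_j$ is supported in the concentric cell of radius $r_0/2$, and $|\pa_t^k\pa_x^\alpha\chi_j|\lesssim\lambda_j^{2k+|\alpha|}$. Here $\lambda_j,\xi_j$ are the values at $(t_j,x_j)$. On $Q_j$,
\begin{equation}\label{cell}
 |t-t_j|\le t_j/4,\qquad\lambda\sim\lambda_j,\qquad|\xi-\xi_j|\lesssim(t\lambda)^{-1}\le t^{-1/2}.
\end{equation}
A \emph{wave} on $Q_j$ is either the zero function or, provided $t_j|\xi_j|^2\ge1$, a function
\[
 P=c\exp\big(i(\xi_j\cdot x-|\xi_j|^2t)+\psi\big),\qquad
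 |\pa_t^k\pa_x^\alpha\psi|\le\eps_d\lambda_j^{2k+|\alpha|}\quad(k+|\alpha|\le2),
\]
with $c\in\C$, $\psi\in C^2(Q_j;\C)$ and a small dimensional constant $\eps_d$. We write
\[
 [z]_j=\big\||z|+\lambda_j^{-1}|\nabla z|+\lambda_j^{-2}|\pa_tz|\big\|_{L^2(Q_j)} .
\]

For Theorem \ref{T2} fix $b\in(\frac d4,\frac d4+\frac a2)$. For Theorem \ref{T1}(ii) let $\sigma=0$. In the other cases fix
\begin{equation}\label{sigma}
 \tfrac12<\sigma<\min\big(\tfrac23,\tfrac p2,\tfrac{2a}d\big).
\end{equation}
Put $m=\min(\lambda,1)^\sigma$ and $\kappa=\sigma/p$, so that $\kappa<\min(\frac12,\frac d4)$. On $(T,\infty)\times\R^d$, $T\ge2$, we use the norms
\begin{align*}
 \|w\|_0&=\|t^{b-\frac12}w\|_{L^2_{t,x}},\qquad\qquad \|f\|_{Y_T}=\|t\jb\xi^\sigma f\|_0,\\
 \|w\|_{X_T}&=\|t^bw\|_{L^\infty_tL^2_x}+\|w\|_0+\|t^b\jb\xi^\kappa w\|_{L^{2p}_{t,x}}
 +\inf\Big\|m\Big(\frac{|\nabla w|+|w_1|}\lambda+\frac{|w_2|}{\lambda^2}\Big)\Big\|_0,\\
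 \|e\|_{Z_T}&=\inf\big\||f|+\lambda^2|z|+\lambda|\nabla z|+|\pa_tz|\big\|_{Y_T}.
\end{align*}
The infima are over the representations $\pa_tw=\nabla\cdot w_1+w_2$ and $e=f+\mL z$, respectively. The condition $b>d/4$ is used through
\begin{equation}\label{power}
 \||w|^p\|_{Y_T}\le T^{\frac12-\frac{2b}d}\|t^b\jb\xi^\kappa w\|_{L^{2p}_{t,x}}^p .
\end{equation}

The first of our four statements provides an approximate solution.

\begin{proposition}\label{Papp}
For large $t$ there are a function $\ua\in L^\infty_tL^2_x$ and waves $P_j$ on the cells $Q_j$ such that
\begin{enumerate}
\item[(A1)] $t^{d/2}\|\ua-\up\|_{L^\infty_x}\to0$, and $t(|\ua|+|P_j|)^{p-1}\lesssim m\jb\xi^{-\sigma}$ on $Q_j$;
\item[(A2)] $\sum_jt_j^{2b-1}[\ua-P_j]_j^2<\infty$;
\item[(A3)] $\mL\ua-\sum_j\chi_jF(P_j)\in Y_T$ for large $T$.
\end{enumerate}
Moreover, $\ua-\up$ satisfies the bound claimed for $u-\up$ in Theorem \ref{T1} or Theorem \ref{T2}, respectively.
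\end{proposition}

The second is the central estimate. It involves only the supremum of $h$, at the price of one derivative of $w$.

\begin{proposition}\label{Pkey}
Assume \eqref{sigma}. If $h$ is continuous, $h_0=0$ and $\|w\|_{X_T}\le1$, then
\[
 \Big\|F_h(\ua+w)-\sum_j\chi_jF_h(P_j)\Big\|_{Z_T}\le C\|h\|_{L^\infty}\big(\|w\|_{X_T}+o(1)\big)
\]
as $T\to\infty$, uniformly in $h$ and $w$.
\end{proposition}

The local smoothing effect recovers this derivative.

\begin{lemma}\label{Lsm}
Assume \eqref{sigma}. The operator $\mL^{-1}f=i\int_t^\infty U(t-s)f(s)ds$ is bounded from $Y_T$ to $X_T$. Moreover, $\|w\|_{X_T}\le C\|\mL w\|_{Z_T}$ for $w\in X_T$. The constants do not depend on $T$.
\end{lemma}

We call a trigonometric polynomial $h$ \emph{admissible} if $h_n=g_n$ for $-1\le n\le2$. By Fej\'er's theorem, admissible polynomials approximate $g$ uniformly, and in $C^1$ if $g\in C^1$. We shall apply Proposition \ref{Pkey} to $g-h$, and linearize $F_h$. Let $V_h=F_h'(\up)$, and let $\mU_h(t,s)$ be the real linear propagator of $\mL w=V_hw$ in $L^2$.

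\begin{proposition}\label{Plin}
There is a constant $C_*$ such that, for every admissible $h$ and some $T_h$,
\[
 \|\mU_h(t,s)\|\le C_*(s/t)^{d/8}\qquad(s\ge t\ge T_h).
\]
\end{proposition}

It is essential that $C_*$ does not depend on $h$, because $\|h\|_{C^1}$ is in general unbounded as $h\to g$.

\section{Key estimates}\label{S3}
\subsection{Estimate on the nonlinearity}
We begin with a single cell. Let
\[
 \|w\|_{W_j}=\inf\big\||w|+\lambda_j^{-1}(|\nabla w|+|w_1|)+\lambda_j^{-2}|w_2|\big\|_{L^2(Q_j)},
\]
the infimum being over $\pa_tw=\nabla\cdot w_1+w_2$. Clearly $\|w\|_{W_j}\le[w]_j$.

\begin{lemma}\label{Lcell}
Let $h$ be continuous with $h_0=0$, and let $P$ be a wave on $Q_j$. Then
\begin{equation}\label{loc}
 \chi_j\big(F_h(P+w)-F_h(P)\big)=f+\mL z,
\end{equation}
where $f$ and $z$ are supported in $Q_j$ and
\[
 \|f\|_{L^2}+\lambda_j^2[z]_j\le C_d\|h\|_{L^\infty}\big(\|P\|_{L^\infty}^{p-1}\|w\|_{W_j}+\||w|^p\|_{L^2(Q_j)}\big).
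\]
\end{lemma}

\begin{proof}
If $P=0$, take $z=0$. Otherwise we use translation, parabolic scaling, rotation and homogeneity. This reduces the claim to the case where $\lambda_j=1$, $Q_j$ is a fixed ball, $\xi_j=(|\xi_j|,0,\dots,0)$ with $\frac12\le|\xi_j|\le1$, and $|c|=\|h\|_{L^\infty}=1$.

Multiply $w$ and $\psi$ by a cutoff equal to one on the support of $\chi_j$, and regard them as functions on $\R^{1+d}$. Then $P=\varrho e^{i\vartheta}$ with $\varrho\sim1$ and $\pa_1\vartheta\sim1$, provided $\eps_d$ is small. The first and second derivatives of $\varrho$ and $\vartheta$ are bounded. Put
\[
 \mV_1=L^2_tH^1_x,\qquad\mV_2=\{v\in L^2_{t,x}:\pa_tv\in L^2_tH^{-1}_x\},\qquad M=\|w\|_{W_j}.
\]
Multiplication by a bounded Lipschitz function preserves both spaces. Thus $v=w/\varrho$ has norm $O(M)$ in $\mV_1\cap\mV_2$.

\emph{Step 1: a primitive in the phase.} Take $\beta_1\in C_c^\infty((0,\infty))$ equal to one on $[\frac12,2]$, and set
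\[
 R(u)=\beta_1(|u|)F_h(u),\qquad H(u)=\beta_1(|u|)|u|^p\int_0^{\arg u}h(\theta)d\theta .
\]
Since $h_0=0$, $H$ is a well-defined $C^1$ function, $|H'|\le C$, and $H'(u)[iu]=R(u)$. The function $(F_h-R)(e^{i\vartheta}+v)$ vanishes when $|v|\le\frac12$, so it is $O(|v|^p)$. The function
\[
 K=H(e^{i\vartheta}+v)-H(e^{i\vartheta})
\]
satisfies $|K|\lesssim|v|$ and
\[
 \pa_1K=(\pa_1\vartheta)\big(R(e^{i\vartheta}+v)-R(e^{i\vartheta})\big)+H'(e^{i\vartheta}+v)[\pa_1v-i(\pa_1\vartheta)v].
\]
Hence the left side of \eqref{loc} equals $\pa_1(\tilde\chi K)$, where $\tilde\chi=\chi_j\varrho^p/\pa_1\vartheta$, up to a function of $L^2$ norm $O(M+\||w|^p\|_{L^2})$.

\emph{Step 2: $\|K\|_{\mV_1+\mV_2}\lesssim M$.} Use the coordinates $(t,y)$, where $y=(\vartheta(t,x),x_2,\dots,x_d)$. This change of variables and its inverse have bounded first and second derivatives. They therefore preserve $L^2_tH^{1}$ and $L^2_tH^{-1}$. They also preserve $\mV_2$, since $\pa_t$ changes by a spatial vector field with bounded Lipschitz coefficients.

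Let $(\tau,\eta)$ be dual to $(t,y)$. The inequality $|\tau|^{1/2}\le\jb\eta+|\tau|/\jb\eta$ gives $\|v\|_{H^{1/2}_tL^2_y}\lesssim M$. In the new coordinates $K=H(e^{iy_1}+v)-H(e^{iy_1})$, so
\[
 |K(t,y)-K(t',y)|\lesssim|v(t,y)-v(t',y)| .
\]
The description of $H^{1/2}$ by differences now gives $\|K\|_{H^{1/2}_tL^2_y}\lesssim M$. The part of $K$ with $\jb\eta^2\le|\tau|$ is then in $\mV_1$. The remaining part is in $\mV_2$, because $|\tau|/\jb\eta\le|\tau|^{1/2}$ there. This proves the bound.

\emph{Step 3.} In the original coordinates write $\tilde\chi K=K_1+K_2$ with $\|K_l\|_{\mV_l}\lesssim M$. Then $\pa_1K_1$ is $O(M)$ in $L^2$. The function $z=-(1-\Delta)^{-1}\pa_1K_2$ is $O(M)$ in $H^1(\R^{1+d})$, and $\pa_1K_2=\mL z-i\pa_tz-z$. Finally, multiply the resulting identity by a cutoff in $Q_j$ equal to one on the support of $\chi_j$. Its commutator with $\mL$ maps $H^1$ to $L^2$.
\end{proof}

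\begin{proof}[Proof of Proposition \ref{Pkey}]
Extend $w$ to $t>T/2$ by even reflection at $t=T$, and extend $w_1,w_2$ by odd reflection. The weights at $(t,x)$ and $(2T-t,x)$ are comparable, so $\|w\|_{X_{T/2}}\lesssim\|w\|_{X_T}$.

Every cell that meets $\{t>T\}$ lies in $\{t>T/2\}$. On each such cell apply Lemma \ref{Lcell} to $P_j$ and $w+\ua-P_j$. By (A1), the resulting functions satisfy
\[
 \|f_j\|_{L^2}+\lambda_j^2[z_j]_j\lesssim\|h\|_{L^\infty}\Big(\frac{m(t_j,x_j)}{t_j\jb{\xi_j}^{\sigma}}\big(\|w\|_{W_j}+[\ua-P_j]_j\big)+\||w|^p\|_{L^2(Q_j)}\Big).
\]
Multiply by $t_j^{b+1/2}\jb{\xi_j}^\sigma$ and take the $\ell^2$ norm in $j$. The claim follows from the bounded overlap, (A2) and \eqref{power}.
\end{proof}

\subsection{Smoothing estimates}
We use Strichartz' estimate $\|U(t)\psi\|_{L^{2p}_{t,x}}\lesssim\|\psi\|_{L^2}$ and, for $1\le l\le d$,
\begin{equation}\label{KPV}
 \Big\||\pa_l|^{\frac12}\int U(-s)f(s)ds\Big\|_{L^2}+\|\pa_l\mL^{-1}f\|_{L^\infty_{x_l}L^2}\lesssim\|f\|_{L^1_{x_l}L^2}.
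\end{equation}
The inner norms are taken in $t$ and the other space variables. For $d=1$, \eqref{KPV} is due to Kenig, Ponce and Vega \cite{KPV}. The general case follows by a Fourier transform in the other space variables and Minkowski's inequality.

\begin{proof}[Proof of Lemma \ref{Lsm}]
First let $f$ be supported in $S\le t\le2S$, with $S^{1/2}\|\jb{x/S}^\sigma f\|_{L^2}=1$. Since $\sigma>\frac12$, the norms of $f$ in $L^1_tL^2_x$ and $L^1_{x_l}L^2$ are bounded. We claim that
\begin{equation}\label{wS}
 \|\jb{x/S}^\kappa\mL^{-1}f\|_{L^{2p}((0,2S)\times\R^d)}\lesssim1 .
\end{equation}
Let $\psi=\int U(-s)f\,ds$ and, for $R\ge1$,
\[
 \psi_R=\beta(|\nabla|/R)\int U(-s)\mathbf 1_{|x|\le RS}f\,ds .
\]
From \eqref{KPV} and $xU(t)=U(t)(x-2it\nabla)$ we get
\[
 \|\psi-\psi_R\|_{L^2}\lesssim R^{-1/2},\qquad\|\nabla\psi_R\|_{L^2}+S^{-1}\|x\psi_R\|_{L^2}\lesssim R^{1/2}.
\]
By Strichartz' estimate and the same identity, the $L^{2p}$ norm of $U(t)\psi$ on $\{0<t<2S,\ |x|\ge RS\}$ is $O(R^{-1/2})$. As $\kappa<\frac12$, summation over dyadic $R$ gives \eqref{wS} with $U(t)\psi$ in place of $\mL^{-1}f$. Since $2p>2$, the Christ--Kiselev lemma \cite{CK} gives \eqref{wS}.

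Next, $m/\lambda\le\min(|\xi_l|^{\sigma-1},|\xi_l|^{-1})$, and the right side is in $L^2(d\xi_l)$. Thus, on $(S',2S')\times\R^d$ with $S'\le S$, the function $w=\mL^{-1}f$ satisfies
\[
 \|w\|_{L^\infty_tL^2_x}+\big\|t^{-\frac12}(|w|+m\lambda^{-1}|\nabla w|)\big\|_{L^2}+\|\jb\xi^\kappa w\|_{L^{2p}}\lesssim(S/S')^\kappa .
\]
For general $f$, decompose dyadically in time and use Young's inequality with $b>\kappa$. We may take $w_1=i\nabla w$ and $w_2=-if$, since $\lambda^{-2}\le t$. This proves the first assertion.

For the second, Sobolev's inequality and scaling give
\[
 \|\chi_jz\|_{L^\infty_tL^2_x}+\|\chi_jz\|_{L^{2p}_{t,x}}\lesssim\lambda_j[z]_j\le t_j^{1/2}\lambda_j^2[z]_j .
\]
Reflecting at $t=T$ and summing over the cells, we find
\[
 \|z\|_{X_T}\lesssim\big\|\lambda^2|z|+\lambda|\nabla z|+|\pa_tz|\big\|_{Y_T}.
\]
If $w\in X_T$ and $\mL w=f+\mL z$, then $w-z-\mL^{-1}f$ is a free solution that tends to zero in $L^2$. So it vanishes, and the assertion follows.
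\end{proof}

\section{Proof of Proposition \ref{Plin}}\label{S4}
We first treat the gauge invariant part. Let $\mU_1$ be the propagator for $h=g_1e^{i\theta}$. For $d\le3$ the next lemma follows from a result of Shen and Wu \cite[Section 3]{SW}. We need it for every $d$, so we give the proof, which uses the same method.

\begin{lemma}\label{Lgi}
For $\eps>0$ there is $C_\eps$ such that, for all $L\ge1$,
\[
 \limsup_{T\to\infty}\sup_{T\le t\le s\le LT}\|\mU_1(t,s)\|\le C_\eps L^\eps .
\]
\end{lemma}

\begin{proof}
Write the solution as $\mT v$, with $\|v(s)\|_{L^2}=1$. Then
\[
 i\pa_tv+\frac1{4t^2}\Delta v=\frac{Av+B\bar v}t,\qquad A=\frac{p+1}4g_1|\phi|^{p-1},\quad B=\frac{p-1}4g_1|\phi|^{p-3}\vp^2 .
\]
By Gronwall's inequality, $\|v\|_{L^2}\le C_L$ on $[T,LT]$. The functions $A$, $B$, $t\pa_tB$ are bounded, and $A,B$ have H\"older norms $O(\log T)$. So $\Pi=\beta(|\nabla|/(R\sqrt T))$ commutes with $A$ and $B$ up to $o(1)$ in operator norm.

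Let $y=(1-\Pi)v$, and let $\tilde B$ be the mollification of $\bar B$ at scale $T^{-1/4}$. Then
\[
 \frac d{dt}\|y\|_{L^2}^2=-\frac2t\Im\int\tilde By^2+\frac{o(1)}t .
\]
The quantity $I=t\int\tilde By\,\Delta^{-1}y$ is $O_L(R^{-2})$. Integrating by parts and using $|\nabla^k\tilde B|\lesssim T^{k/4}$, we obtain
\[
 \frac{dI}{dt}=\frac i{2t}\int\tilde By^2+\frac{O_L(R^{-2})+o(1)}t .
\]
Therefore $\|y(t)\|_{L^2}\le2$ if $R=R(L)$ and then $T$ are large.

For $\Pi v$, take a partition $\sum\zeta_k^2=1$ into cubes of side $T^{-1/4}$. Each $\zeta_k\Pi v$ solves the equation with coefficients frozen at the center of its cube. The errors are $o(1)/t$ in $\ell^2_kL^2$. It remains to bound the frozen flow.

Divide by the phase factor of $\vp$ at the center. The frozen equation becomes $i\pa_tv+\frac1{4t^2}\Delta v=\frac ct\Re v$, with $c=g_1|\phi|^{2/d}/d$. Let $v_1,v_2$ be the Fourier transforms of $\Re v,\Im v$ at a frequency $\eta$, and let $r=|\eta|^2/4t$. Then
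\[
 \pa_rv_1=-v_2,\qquad\pa_rv_2=(1+c/r)v_1 .
\]
For $r\ge1+2\sup|c|$, the energy $(1+c/r)|v_1|^2+|v_2|^2$ has derivative $-cr^{-2}|v_1|^2$, so the flow is bounded. For smaller $r$, the quantity $n=|v_1|+\eps'|v_2|$ satisfies $|\pa_rn|\le(\eps'+1/\eps'+\eps'|c|/r)n$. Since $r$ changes by at most a factor $L$, the growth is at most $C_{\eps'}L^{\eps'|c|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin}]
It suffices to show, for every $\eps>0$, that
\begin{equation}\label{window}
 \limsup_{T\to\infty}\sup_{1\le L'\le L}\|\mU_h(T,L'T)\|\le C_\eps L^{3\eps},
\end{equation}
with $C_\eps$ independent of $L$ and $h$. Indeed, take $\eps=d/32$, fix $L$ with $2C_\eps\le L^\eps$, and iterate. By compactness of $[1,L]$ and Gronwall's inequality on short intervals, we need only consider a fixed $L'$. We rename it $L$.

\emph{Step 1: semiclassical measures.} Let $T\to\infty$ along a sequence, and put $\hbar=1/T$, $t=Ts$, $x=Ty$. Now $\xi=y/2s$, and we write $\Theta=|y|^2/4s$. After a unitary rescaling the equation reads
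\begin{equation}\label{semi}
 (i\pa_s+\hbar\Delta)w=f:=\sum_ke^{ik\Theta/\hbar}(a_kw+b_k\bar w),\qquad\|w(L)\|_{L^2}=1 .
\end{equation}
The sum is finite. With $\omega=|\phi(\xi)|^{2/d}/s$, we have
\[
 |a_k|=\tfrac14|p+k+1||h_{k+1}|\omega,\qquad|b_k|=\tfrac14|p-k+1||h_{k-1}|\omega .
\]
The coefficient $a_0$ is real and independent of $\hbar$. Also $a_{-1}=b_1=0$, because $h_0=0$. The terms with $a_0$ and $b_2$ generate $\mU_1$. Let $f_1$ be the sum of the other terms.

By Duhamel's formula, duality and Lemma \ref{Lgi},
\begin{equation}\label{dual}
 \|w(1)\|_{L^2}\le C_\eps L^\eps+\Big|\int_1^L\!\!\int f_1\bar\psi\,dy\,ds\Big| .
\end{equation}
Here $\psi$ evolves by the adjoint of $\mU_1$. Thus $\|\psi(s)\|_{L^2}\le C_\eps L^\eps$, and $(i\pa_s+\hbar\Delta)\psi$ is bounded in $L^\infty_sL^2_y$.

Pass to a subsequence along which all these functions have joint semiclassical measures $\mu[\cdot,\cdot]$ in the variables $(s,y;\tau,\eta)$, $1<s<L$. Write $\mu[w]=\mu[w,w]$. We use the following standard facts \cite{GMMP}, \cite[Chapter 5]{Zw}.
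\begin{itemize}
\item $|\mu[f,\psi](S)|^2\le\mu[f](S)\mu[\psi](S)$ for Borel sets $S$.
\item Conjugation reflects $(\tau,\eta)$. Multiplication by $e^{ik\Theta/\hbar}$ translates it by $k(-|\xi|^2,\xi)$.
\item $\mu[w]$ and $\mu[\psi]$ are carried by $\Sigma=\{\tau=-|\eta|^2\}$, and
\begin{equation}\label{transport}
 (\pa_s+2\eta\cdot\nabla_y)\mu[w]=2\Im\mu[f,w].
\end{equation}
\end{itemize}
The local H\"older norms of $a_k,b_k$ are $O(|\log\hbar|)$. So these functions commute with semiclassical cutoffs up to $o(1)$, and they multiply measures by $|a_k|^2$ and $|b_k|^2$.

The integral in \eqref{dual} converges to the total mass of $\mu[f_1,\psi]$, because no mass is lost. At spatial infinity this holds since $\omega\to0$, and near $s=1,L$ it holds by the $L^\infty_sL^2_y$ bounds. By the dual of the first estimate in \eqref{KPV} and Duhamel's formula, the part of $\psi$ with $|\eta|\ge K$ is $O(K^{-1/2})$ in $L^2_{\mathrm{loc}}$. The equation for $\psi$ then controls large $\tau$.

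\emph{Step 2: resonances.} By \eqref{transport}, the derivative of $\mu[w]$ along the rays $y=2s\eta+2c$ is a finite measure. Hence $\mu[w]$ is dominated by the product of $ds$ and a finite measure on the set of rays. In particular, it does not charge Borel sets that meet each ray in finitely many points. Only points with $\xi\ne0$ matter below, since $\phi(0)=0$.

For $k\ne0$, the term $e^{ik\Theta/\hbar}a_kw$ sends a point of $\Sigma$ into $\Sigma$ only if $\xi\cdot(2\eta+(k-1)\xi)=0$. On a ray we have $\xi=\eta+c/s$, and this condition becomes
\[
 (k+1)|\eta|^2+2k\,\eta\cdot c/s+(k-1)|c|^2/s^2=0 .
\]
As $k=-1$ is absent, it holds for infinitely many $s$ with $\xi\ne0$ only if $k=1$ and $\eta=0$. The image then has frequency $\xi\ne0$.

For $e^{ik\Theta/\hbar}b_k\bar w$, the condition is $|2\eta-k\xi|^2=k(2-k)|\xi|^2$. As $k=1$ is absent, there are two cases. Either $k=2$, and the point and its image have frequency $\xi\ne0$. Or $k=0$, and both have frequency zero.

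\emph{Step 3: the zero frequency.} Let $\mu_0$ be the restriction of $\mu[w]$ to $\{\eta=0\}$, and restrict \eqref{transport} to this invariant set. The term $a_0w$ does not contribute, since $a_0$ is real. By Step 2 only $b_0\bar w$ remains, so
\[
 |\pa_s\mu_0|\le C|g_{-1}|\,\omega\,\mu_0 .
\]
Gronwall's inequality for \eqref{semi} shows that the mass of the time slice $\mu_0(s)$ is at most $1+o(1)$ as $s\to L$. Since $\phi$ vanishes at $0$ and at infinity, for every $\eps'>0$ we have $\int_1^L\omega(s,y)ds\le C_{\eps'}+\eps'\log L$, uniformly in $y$. Hence every slice $\mu_0(s)$ has mass at most $C_\eps L^{2\eps}$.

By Step 2, only the terms with $a_1$ and $b_0$ contribute to $\mu[f_1,\psi]$, and only through $\mu_0$. The limit of the integral in \eqref{dual} is therefore at most
\[
 C_\eps(|g_{-1}|+|g_2|)\|\phi\|_{L^\infty}^{2/d}L^{2\eps}\log L .
\]
This proves \eqref{window}.
\end{proof}

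\section{Proof of Proposition \ref{Papp}}\label{S5}
\subsection{The case $d\le3$}
We regularize the profile in a time-dependent way, as in \cite{HWN,MM}. We then add a cellwise version of the correction terms in \cite{MTT,ShT,MMU}. In this subsection $A\lessapprox B$ means $A\le C(\log t)^2B$. Let $G(u)=g_1|u|^{2/d}u$.

Take an even $\zeta\in C_c^\infty(\R^d)$ with integral one. Put $\zeta_t=t^{d/2}\zeta(\sqrt t\,\cdot)$, $v_*=\zeta_t*\vp$ and $u_*=\mT v_*$.

Let $s=\min(1,2/d)$. Both $\vp$ and $G(\vp)$ have the form $\Psi(\phi)$, where $\Psi$ has $C^{1,s}$ norm $\lessapprox1$ on bounded sets. If $D_y$ and $D_y^2$ denote the first and the symmetric second difference, then
\[
 |D_y^2\Psi(\phi)|\lessapprox|D_y^2\phi|+|D_y\phi|^{1+s}+|D_{-y}\phi|^{1+s}.
\]
We have $\jb\xi^\sigma\phi\in H^\delta\subset B^{\delta/(1+s)}_{2+2s,\infty}$ and $\delta<1+s$. Localizing to unit cubes, we get $\|\jb\xi^\sigma D_y^2\Psi(\phi)\|_{L^2}\lessapprox|y|^\delta$ for $|y|\le1$. Moreover,
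\[
 \mL u_*-G(u_*)=\mT\Big[\Big(i\pa_t\zeta_t+\frac{\Delta\zeta_t}{4t^2}\Big)*\vp+\frac{\zeta_t*G(\vp)-G(v_*)}{2t}\Big].
\]
The kernels are even, and $t\pa_t\zeta_t$ and $t^{-1}\Delta\zeta_t$ have integral zero. Together with $\phi\in C^{\delta-d/2}$, this gives
\begin{equation}\label{moll}
 \|u_*-\up\|_{L^2}+t^{\frac d4}\|u_*-\up\|_{L^\infty}+t\|\jb\xi^\sigma(\mL u_*-G(u_*))\|_{L^2}\lessapprox t^{-\frac\delta2}.
\end{equation}
Since $\phi(0)=0$, we have $|v_*|+t|\pa_tv_*|\lesssim\lambda^{\delta-d/2}$. In case (i) we also have $|v_*|\lesssim\min(\lambda^a,\jb\xi^{-1})$. So in both cases
\begin{equation}\label{size}
 t|u_*|^{p-1}\lesssim m\jb\xi^{-\sigma}.
\end{equation}

Put $\Gamma=t^{-1-d/2}\lambda^{\delta-2-d/2}$ and $\Gamma_1=\Gamma+t^{-1-d/2}\lambda^{-1}|\nabla v_*|(t,\xi)$. Then
\begin{equation}\label{Gamma}
 \|\Gamma_1\|_{L^2_x}+t^{d/4}\|\Gamma\|_{L^\infty_x}\lessapprox t^{-\delta/2}.
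\end{equation}
For $\Gamma$ this is a direct computation using $\delta<2$. For the other term and $\delta\le1$, use $\lambda^{-1}\le t^{1/2}$ and $\|\nabla v_*\|_{L^2}\lessapprox t^{(1-\delta)/2}$. For $\delta>1$, use $|\nabla\vp|\lessapprox|\nabla\phi|$, Sobolev's inequality for $\nabla\phi\in H^{\delta-1}$, and $\|\lambda^{-1}\|_{L^{d/(\delta-1)}_\xi}\lesssim t^{1-\delta/2}$.

By \eqref{cell}, on $Q_j$ we have
\[
 \frac{|u_*|}{t\lambda^2}+\frac{|(\nabla-i\xi_j)u_*|}\lambda+\frac{|(\pa_t+i|\xi_j|^2)u_*|}{\lambda^2}\lesssim\Gamma_1 .
\]
If $t_j|\xi_j|^2<1$, then $t\lambda^2\sim1$ on $Q_j$, and we take $P_j=0$. Otherwise take $P_j=c_je^{i(\xi_j\cdot x-|\xi_j|^2t)}$, where $c_j$ is the mean of $e^{-i(\xi_j\cdot x-|\xi_j|^2t)}u_*$ over $Q_j$. Using Poincar\'e's inequality in the second case, we get in both cases
\begin{equation}\label{poinc}
 [u_*-P_j]_j\lesssim\|\Gamma_1\|_{L^2(Q_j)} .
\end{equation}

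The equation $q''-iq'=g-g_1e^{i\theta}$ has a periodic $C^2$ solution, namely $q=\sum_{n\ne0,1}g_ne^{in\theta}/(n-n^2)$. Let $z_j=|\xi_j|^{-2}F_q(P_j)$, with $z_j=0$ if $P_j=0$. Then
\[
 \mL z_j=(F-G)(P_j),\qquad\nabla z_j=|\xi_j|^{-2}\xi_jF_{q'}(P_j).
\]
Define $z=\sum\chi_jz_j$ and $\ua=u_*+z$. We have
\[
 |z|+\lambda^{-1}|\nabla z|+\lambda^{-2}|\pa_tz|\lesssim\lambda^{-2}\sum_j\mathbf 1_{Q_j}|c_j|^p\lesssim\Gamma .
\]
So \eqref{moll}--\eqref{poinc} give (A1), (A2) and
\[
 \|\ua-\up\|_{L^2}+t^{d/4}\|\ua-\up\|_{L^\infty}\lessapprox t^{-\delta/2}.
\]
Interpolation gives \eqref{rate} for $\ua-\up$.

Since $\sum\chi_j=1$, the function $\mL\ua-\sum\chi_jF(P_j)$ equals $\mL u_*-G(u_*)$ plus
\[
 \sum_j\Big\{\chi_j(G(u_*)-G(P_j))+(\mL\chi_j)\Big(z_j-\frac{F_q(u_*)}{\lambda^2}\Big)+2\nabla\chi_j\cdot\Big(\nabla z_j-\frac{\xi F_{q'}(u_*)}{\lambda^2}\Big)\Big\}.
\]
Both $q$ and $q'$ are $C^1$. By \eqref{cell} and \eqref{size}, the $j$th term is at most $Ct^{-1}\jb\xi^{-\sigma}(|u_*-P_j|+\Gamma)$. Now (A3) follows from \eqref{moll}, \eqref{Gamma} and \eqref{poinc}. \qed

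\subsection{The case $d\ge4$}
Here $b>1$, and we use an expansion to high order; compare \cite{LS} for the cubic equation. A Taylor expansion would differentiate $g$. To avoid this we take the unknown phase of the solution as an independent variable, as in the classical method of strained coordinates.

Choose $\gamma<\frac12$ with $\gamma(2+a+\frac d2)>b+1$. Choose $\tau\in(2,3)$ with $\gamma\tau<1$ and $(a+\frac d2)/(\tau-1)\notin\Z$. Let $0<\eta<1+\frac d2-\nu$, and put $\rho=|\xi|^{-\tau}+|\xi|^{-\eta}$. We work with large $t$ in the region $|\xi|\ge t^{-\gamma}/2$, where
\begin{equation}\label{small}
 \rho/t\lesssim t^{\gamma\tau-1}\jb\xi^{-\eta}.
\end{equation}

Let $\mA_n$ be the space of polynomials in $\ell=\log t$ whose coefficients $A(\xi,\theta)$ are smooth in $\xi\ne0$ with values in $C(\R/2\pi\Z)$ and satisfy $|\pa_\xi^\alpha A|\lesssim|\xi|^{-|\alpha|}\rho^n$. Then $\mA_n\mA_k\subset\mA_{n+k}$ and $|\xi|^{-2}\in\mA_1$. By \eqref{D}, the functions $|\phi|^{2/d}$, $t\pa_t\log\vp$ and $|\xi|\nabla\log\vp$ are in $\mA_0$.

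We write $\mO_n$ for a function with an expansion $\sum_{k\ge n}t^{-k}A_k$, $A_k\in\mA_k$. This means that the remainder after the terms $k<N$ is $O((\rho/t)^N\ell^{C})$, as are its derivatives by $t\pa_t$ and $|\xi|\nabla$. A prime denotes $\pa_\theta$, and $\Av$ denotes the mean in $\theta$.

\emph{Step 1: the ansatz.} Consider finite sums
\[
 \Lambda(t,\xi,\theta)=\log\vp+\sum_{n\ge1}t^{-n}\Lambda_n,\qquad\Lambda_n,\Lambda_n',\Lambda_n''\in\mA_n .
\]
The branch of the logarithm will not matter. For large $t$ we have $J:=1-\Im\Lambda'\ge\frac12$. So, for each $\varphi\in\R$, the equation
\[
 \vartheta=t|\xi|^2+\varphi+\Im\Lambda(t,\xi,\vartheta)
\]
defines a $C^2$ function $\vartheta(t,\xi)$. The function $u^\varphi=e^{i\varphi}\mT e^{\Lambda(t,\xi,\vartheta)}$ has argument $\vartheta$. The chain rule gives
\begin{equation}\label{err}
 \mL u^\varphi-F(u^\varphi)=u^\varphi E(t,\xi,\vartheta),
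\end{equation}
where $E$ does not depend on $\varphi$:
\begin{gather*}
 E=i\mathsf D_t\Lambda+\frac1{4t^2}\sum_{l=1}^d\big(\mathsf D_l^2\Lambda+(\mathsf D_l\Lambda)^2\big)-\frac1{2t}e^{\frac2d\Re\Lambda-i\theta}g(\theta),\\
 \mathsf D_t=\pa_t+\frac{|\xi|^2+\Im\pa_t\Lambda}J\pa_\theta,\qquad
 \mathsf D_l=\pa_{\xi_l}+\frac{2t\xi_l+\Im\pa_{\xi_l}\Lambda}J\pa_\theta .
\end{gather*}
No derivative of $g$ occurs, and at most two $\theta$-derivatives of $\Lambda$ occur. Expanding $1/J$ and the exponential, we see that $|\xi|^{-2}E=\mO_1$. We also see that, for $n\ge1$,
\begin{equation}\label{rule}
 \text{adding $t^{-n}W$ to $\Lambda$ changes $|\xi|^{-2}E$ by $t^{-n}(W''+iW')+\mO_{n+1}$.}
\end{equation}
The operator $\pa_\theta^2+i\pa_\theta$ has a bounded right inverse from $C$ to $C^2$ on functions without the modes $1$ and $e^{-i\theta}$. These two modes need a separate treatment.

\emph{Step 2: two averages.} Put $e_0=Je^{\Re\Lambda+i\theta}$ and $e_1=Je^\Lambda$. For $k=0,1$ let
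\[
 S_k=\Av[e_k],\qquad G_k=\Av\big[e_ke^{\frac2d\Re\Lambda-i\theta}g\big].
\]
Since $d\varphi=J\,d\vartheta$, the means of $u^\varphi$ and $e^{-i\varphi}u^\varphi$ over $\varphi$ are $(2t)^{-d/2}S_0$ and $\mT S_1$. Taking the same means in \eqref{err}, we obtain
\begin{equation}\label{means}
\begin{aligned}
 \Av[e_0E]&=\Big(i\pa_t-\frac it\Big(\xi\cdot\nabla+\frac d2\Big)+\frac\Delta{4t^2}\Big)S_0-\frac{G_0}{2t},\\
 \Av[e_1E]&=\Big(i\pa_t+\frac\Delta{4t^2}\Big)S_1-\frac{G_1}{2t}.
\end{aligned}
\end{equation}
The right sides have the form $t^{-1}|\phi|\mO_0$ and $t^{-1}\vp\mO_0$.

\emph{Step 3: induction.} Suppose that $|\xi|^{-2}E=\mO_{n+1}$. Let $E_{n+1}$ be the coefficient of $t^{-n-1}$ in $E$, and put
\[
 \pi_0=\Av[e^{i\theta}E_{n+1}],\qquad\pi_1=\Av[E_{n+1}].
\]
The coefficients of $t^{-n-1}$ on the left of \eqref{means} are $|\phi|\pi_0$ and $\vp\pi_1$. Hence $\pi_0,\pi_1\in\mA_n$. If both vanish, then \eqref{rule} with $n+1$ in place of $n$ lets us achieve $|\xi|^{-2}E=\mO_{n+2}$.

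We start with $n=0$ and $\Lambda=\log\vp$. Then $E_1=\frac12|\phi|^{2/d}(g_1-e^{-i\theta}g)$, so $\pi_0=\pi_1=0$.

For $n\ge1$, add $t^{-n}(A+Be^{-i\theta})$ to $\Lambda$, with $A,B\in\mA_n$ independent of $\theta$. By \eqref{rule}, we still have $|\xi|^{-2}E=\mO_{n+1}$. The change of $J$ is $t^{-n}\Re(Be^{-i\theta})$. Put $y=|\phi|B$. Using $g_0=0$, we find that the coefficients of $t^{-n}$ in $S_0$, $G_0$, $S_1$, $G_1$ change by
\[
 y,\qquad\tfrac{p+1}2|\phi|^{\frac2d}(g_1y+g_{-1}\bar y),\qquad\vp A,\qquad
 \vp|\phi|^{\frac2d}\big(g_1A+\tfrac2dg_1\Re A+\tfrac{p+2}2g_2B\big),
\]
respectively. By \eqref{means}, the new $\pi_0,\pi_1$ vanish if
\begin{align}
 i\big(\pa_\ell-n-\tfrac d2-\xi\cdot\nabla\big)y-\tfrac{p+1}4|\phi|^{\frac2d}(g_1y+g_{-1}\bar y)&=-|\phi|\pi_0,\label{ode0}\\
 i(\pa_\ell-n)A-|\phi|^{\frac2d}\big(\tfrac1dg_1\Re A+\tfrac{p+2}4g_2B\big)&=-\pi_1 .\label{ode1}
\end{align}

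We solve \eqref{ode0} for the coefficients of the powers of $\ell$, in decreasing order. Let $r=|\xi|$. Each coefficient $\tilde y$ of $r^{n+d/2}y$ must solve an equation
\[
 r\pa_r\tilde y=\mathcal M\tilde y+f
\]
along the rays from the origin. Here $\mathcal M=O(|\phi|^{2/d})$ is real linear and integrable for $dr/r$. The source is bounded by a multiple of
\[
 r^{n+d/2}|\phi|\rho^n\sim\begin{cases}r^{c_1},&r\le1,\quad c_1=a+\frac d2-n(\tau-1)\ne0,\\ r^{c_2},&r\ge1,\quad c_2=n(1-\eta)+\frac d2-\nu>0 .\end{cases}
\]
Integrate from $r=0$ if $c_1>0$, and from $r=1$ if $c_1<0$, with zero initial value. Then $\tilde y$ obeys the same bound as $f$. Its angular derivatives solve equations of the same kind, and its radial derivatives are given by the equation. Thus $B=y/|\phi|\in\mA_n$.

The operator $\pa_\ell-n$ is invertible on polynomials. As $g_1$ is real, the imaginary part of \eqref{ode1} determines $\Re A$, and the real part then determines $\Im A$. This completes the induction. By \eqref{small}, finitely many steps give
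\begin{equation}\label{Efinal}
 |E|\lesssim t^{-b-2}\jb\xi^{-1}.
\end{equation}

\emph{Step 4: the cutoff.} Define $\ua=(1-\beta(t^\gamma|\xi|))u^0$, where $u^0$ is $u^\varphi$ with $\varphi=0$. We have
\[
 |u^0-\up|\lesssim|\up|\rho\,t^{-1}\ell^C,\qquad\rho\phi\in L^2,\qquad
 \|\up\|_{L^2(|\xi|\le Ct^{-\gamma})}\lesssim t^{-\gamma(a+d/2)} .
\]
Since $\gamma(a+\frac d2)>b>1$, it follows that $\|\ua-\up\|_{L^2}=O(t^{-1+\eps})$.

On $Q_j$ we have $\Theta-(\xi_j\cdot x-|\xi_j|^2t)=t|\xi-\xi_j|^2$. Consider the derivatives by $\lambda_j^{-2}\pa_t$ and $\lambda_j^{-1}\nabla_x$ of orders one and two. Those of $\vartheta$ are bounded. Those of $t|\xi-\xi_j|^2$, $\log t$ and $\Lambda(t,\xi,\vartheta)$ are $O(\rho\,t^{-1}\ell^C)=o(1)$. Hence, for large $t$, $\ua$ is a wave on each cell contained in $\{|\xi|\ge2t^{-\gamma}\}$. On these cells take $P_j=\ua$.

On the other cells take $P_j=0$. There $|\xi|\lesssim t^{-\gamma}$ and
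\[
 |\ua|+\lambda^{-1}|\nabla\ua|+\lambda^{-2}|\pa_t\ua|+t^{2\gamma}|\mL\ua|\lesssim|\up| .
\]
Now (A1) follows from \eqref{D}, \eqref{sigma} and \eqref{small}. Property (A2) follows from $\gamma(a+\frac d2)>b$. Property (A3) follows from \eqref{err}, \eqref{Efinal} and $\gamma(2+a+\frac d2)>b+1$. \qed

\section{Proof of main results}\label{S6}
Let $h$ be admissible, and put $\mK_hf=\int_t^\infty\mU_h(t,s)[if(s)]ds$. By Proposition \ref{Plin} and Hardy's inequality,
\begin{equation}\label{hardy}
 \|\mK_hf\|_0\le C\|tf\|_0\qquad(T\ge T_h),
\end{equation}
with $C$ independent of $h$. The function $\mK_hf$ is the only solution of $(\mL-V_h)w=f$ that is $O(t^{-b})$ in $L^2$.

Since $\phi(0)=0$ and $t\lambda^2=1+t|\xi|^2$, we have $|V_h|\le\lambda^2$ after enlarging $T_h$. If $(\mL-V_h)w=f+\mL z$, then $(\mL-V_h)(w-z)=f+V_hz$. Consequently, for $w\in X_T$ and $T\ge T_h$,
\begin{equation}\label{linZ}
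 (\mL-V_h)w=f+e\quad\Longrightarrow\quad\|w\|_0\le C(\|tf\|_0+\|e\|_{Z_T}),
\end{equation}
again with $C$ independent of $h$.

The differential $F_h'$ is continuous and homogeneous of degree $p-1$. So, by (A1), for every $\eps>0$ and all large $t$,
\begin{equation}\label{taylor}
 |F_h(\ua+w)-F_h(\ua+\tilde w)-V_h(w-\tilde w)|\le\Big(\frac\eps t+C_{\eps,h}(|w|+|\tilde w|)^{p-1}\Big)|w-\tilde w| .
\end{equation}
Finally, let $\mathcal E=F(\ua)-\mL\ua$.

\begin{proof}[Proof of Theorem \ref{T1}(i) and Theorem \ref{T2}]
Take admissible polynomials $g^k$ that converge uniformly to $g$, and consider
\begin{equation}\label{approx}
 \mL w=F_{g^k}(\ua+w)-F_{g^k}(\ua)+\beta(t/k)\mathcal E,\qquad w=0\ \text{ for }t\ge2k .
\end{equation}
Below, $o(1)$ refers to $T\to\infty$ and is uniform in $k$ and $w$. By (A3) and Proposition \ref{Pkey} with $w=0$, we have $\|\mathcal E\|_{Z_T}=o(1)$. The same holds for $\beta(t/k)\mathcal E$, since $|\pa_t\beta(t/k)|\lesssim\lambda^2$.

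\emph{Step 1: an a priori estimate.} We claim that there are $T_1$ and $k_1$ such that, for $T\ge T_1$ and $k\ge k_1$, every solution of \eqref{approx} satisfies
\begin{equation}\label{boot}
 \|w\|_{X_T}\le1\quad\Longrightarrow\quad\|w\|_{X_T}\le\tfrac12 .
\end{equation}
Assume $\|w\|_{X_T}\le1$, and split $g^k=h+(g^k-h)$ with $h$ admissible. Proposition \ref{Pkey}, applied to $w$ and to $0$, gives
\[
 \|F_{g^k-h}(\ua+w)-F_{g^k-h}(\ua)\|_{Z_T}\le C\|g^k-h\|_{L^\infty}.
\]
By (A1) and \eqref{power}, $\|F_h(\ua+w)-F_h(\ua)\|_{Y_T}\le C(h)\|w\|_0+o(1)$. So Lemma \ref{Lsm} yields
\begin{equation}\label{one}
 \|w\|_{X_T}\le C_1\|g^k-h\|_{L^\infty}+C(h)\|w\|_0+o(1).
\end{equation}
On the other hand, \eqref{linZ}, \eqref{taylor} and \eqref{power} yield
\begin{equation}\label{two}
 \|w\|_0\le C_2\|g^k-h\|_{L^\infty}+o(1).
\end{equation}
The terms $o(1)$ depend on $h$, but $C_1$ and $C_2$ do not.

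We use the two inequalities with different polynomials. In \eqref{one} take $h^1$ with $C_1\|g-h^1\|_{L^\infty}\le\frac18$. In \eqref{two} take $h^2$ with $C(h^1)C_2\|g-h^2\|_{L^\infty}\le\frac18$. This proves \eqref{boot} for large $k$ and $T$.

\emph{Step 2: solving \eqref{approx}.} Fix a large $k$. We look for $w=\mL^{-1}f$, where $f$ is the right side of \eqref{approx}, starting from $f=0$ on $[2k,\infty)$. By (A1) and (A3), $\mathcal E$ has finite $Y$ norm on bounded time intervals.

Suppose that $f\in Y_T$ has been found. Put $I=[T-\eps,T]$ and $\|w\|_I=\|\jb\xi^\kappa w\|_{L^{2p}(I\times\R^d)}$. By (A1) and H\"older's inequality, the right sides of \eqref{approx} for $w$ and $\tilde w$ differ on $I$, in the $Y$ norm, by at most
\[
 C(k)\big(\eps^{1/2}+\|w\|_I^{p-1}+\|\tilde w\|_I^{p-1}\big)\|w-\tilde w\|_{X_{T-\eps}} .
\]
By Lemma \ref{Lsm} and the contraction principle, $f$ extends uniquely to $I$ when $\eps$ is small. The norm $\|w\|_{X_T}$ is continuous in $T$, and a bound for it gives a bound for $\|f\|_{Y_T}$. So \eqref{boot} shows that the solution $w^k$ exists on $[T_1,\infty)$, with $\|w^k\|_{X_{T_1}}\le\frac12$.

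\emph{Step 3: the limit.} Locally, $w^k$ is bounded in $L^2_tH^1_x$ and $\pa_tw^k$ is bounded in $L^2_tH^{-1}_x$. By the Aubin--Lions lemma, a subsequence converges to some $w$ in $L^2_{\mathrm{loc}}$ and almost everywhere. The limit satisfies $t^bw\in L^\infty_tL^2_x\cap L^{2p}_{t,x}$.

The functions $F_{g^k}(\ua+w^k)$ are bounded in $L^2_{\mathrm{loc}}$, and they converge almost everywhere to $F(\ua+w)$. Hence $u=\ua+w$ satisfies \eqref{NLS}. On bounded time intervals $F(u)\in L^2_{t,x}$, so $u$ is continuous in $L^2$. The asserted rates follow from the last statement of Proposition \ref{Papp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Now $\sigma=0$ and $g\in C^1$, so (A1)--(A3) give $\mathcal E\in Y_T$. Take an admissible $h$ with $\|g-h\|_{C^1}\le\eps$. Since $\mK_hf=\mL^{-1}(f+V_h\mK_hf)$, Strichartz' estimate and \eqref{hardy} give
\[
 \|t^b\mK_hf\|_{L^\infty_tL^2_x\cap L^{2p}_{t,x}}\le C(h)\|f\|_{Y_T}.
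\]
For $d=1$ the same holds in $L^4_tL^\infty_x$. By \eqref{power}, \eqref{hardy} and \eqref{taylor}, the map
\[
 f\mapsto F(\ua+\mK_hf)-F(\ua)-V_h\mK_hf+\mathcal E
\]
has Lipschitz constant at most $C\eps+C_{\eps,h}T^{\frac12-\frac{2b}d}$ on the unit ball of $Y_T$, with $C$ independent of $h$. For small $\eps$ and then large $T$, it is a contraction of this ball. Its fixed point gives the solution $u=\ua+\mK_hf$.

Suppose that two solutions satisfy \eqref{rate} with exponents above $d/4$. Decrease $b$ so that it lies strictly between $d/4$ and these exponents; this does not change $\ua$. For each solution, $f=(\mL-V_h)(u-\ua)$ lies in the unit ball of $Y_T$ when $T$ is large, and it is a fixed point. So the solutions agree for large $t$. Uniqueness for the Cauchy problem, which follows from Strichartz' estimate, extends this to their common interval.
\end{proof}

\appendix
\section{Necessity of the conditions}\label{SA}
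\begin{proof}[Proof of Corollary \ref{C}]
Sufficiency follows from Theorem \ref{T1}(i) with $a=1$, and from Theorem \ref{T2}. Conversely, let $u$ be a solution as in (i) or (ii), and put $w=u-\up$.

Take a closed ball $B$, not containing the origin, on which $\phi$ does not vanish. Take a nonzero $\chi\ge0$ in $C_c^\infty((1,2)\times\operatorname{int}B)$, and put
\[
 \psi_0=t^{-d/2}\chi(t/S,\xi),\qquad\psi_1=\chi(t/S,\xi)\up .
\]
Then $|\psi_n|\lesssim S^{-d/2}$ and $\|\mL\psi_n\|_{L^1_tL^2_x}\lesssim1$. Moreover, $\iint|w|^p|\psi_n|\to0$ as $S\to\infty$. Indeed, by H\"older's inequality this integral is $O(S^{1/2-pb})$ in case (i), and $O(\sup_{t\ge S}\|w(t)\|_{L^2}^p)$ in case (ii).

Continuity and homogeneity give $|F(u)-F(\up)|\le\eps|\up|^p+C_\eps|w|^p$ for every $\eps>0$. Testing the equation against $\psi_n$, we conclude that
\[
 \iint(\mL\up-F(\up))\bar\psi_n\,dx\,dt\to0\qquad(n=0,1).
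\]
On the support of $\psi_n$ we have $\mL\up=\mu|\up|^{2/d}\up+O(S^{-2-d/2}\log^2S)$. Approximate $g$ uniformly by trigonometric polynomials. The $k$th harmonic carries the phase $(k-n)t|\xi|^2$, so for $k\ne n$ its contribution tends to zero by an integration by parts in $t$. The two integrals therefore converge to positive multiples of $-g_0$ and $\mu-g_1$. Hence $g_0=0$ and $g_1=\mu$.

In case (i), consider the solutions $S^{d/2}u(St,S^{1/2}x)$. The corresponding rescaling of $w$ is $O(S^{d/4-b})$ in $L^{2p}((1,2)\times\R^d)$. So, along a sequence $S\to\infty$, these solutions converge in $L^{2p}_{\mathrm{loc}}$ to
\[
 u_\infty=c\,(2t)^{-d/2}e^{i\Theta}\exp\big(-\tfrac{i\mu}2|c|^{2/d}\log t\big),\qquad|c|=|\phi(0)| .
\]
Thus $F(u_\infty)=\mL u_\infty=\mu|u_\infty|^{2/d}u_\infty$. If $c\ne0$, the argument of $u_\infty$ takes every value, and $F(u)=\mu|u|^{2/d}u$ for all $u$. This case was excluded, so $\widehat{u_+}(0)=0$.
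\end{proof}

\end{document}
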